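\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem*{YTheorem}{Yang's Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}
\title{Bounded Point Evaluations, Local Multiplicity And The Principal Function Of A Subnormal Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a subnormal operator and let $m_S(\lambda)$ be the least number of vectors that generate $S$ near $\lambda$. If $\lambda$ is not an eigenvalue, we show that $S-\lambda$ is Fredholm exactly when $\dim\ker(S-\lambda)^*=m_S(\lambda)<\infty$. We then bound the distance from $\lambda$ to the essential spectrum from below by a power of the determinant of the self-commutator on $\ker(S-\lambda)^*$, with constants independent of the multiplicity. When the self-commutator is trace class, the principal function satisfies $g_S\le m_S$ almost everywhere, with equality exactly off the essential spectrum. So the analytic bounded point evaluations of a pure $N$-cyclic $S$ form, up to zero area, the set $\{g_S=N\}$. These results sharpen a theorem of L.~Yang, and extend Thomson's existence theorem and Feldman's form of the Berger--Shaw theorem to every $N$. We also show that Conway's question on the interior of the set of bounded point evaluations has a negative answer for hyponormal operators.
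\end{abstract}

\section{Introduction}

Throughout, $S$ is a bounded subnormal operator on a separable complex Hilbert space $\cH$, and $M$ is its minimal normal extension, acting on $\cK\supset\cH$. We write $E$ for the spectral measure of $M$ and $P$ for the orthogonal projection of $\cK$ onto $\cH$. An operator is pure if it is normal on no nonzero invariant subspace. Our reference for subnormal operators is \citet{conway}.

The spectrum and the essential spectrum are $\sigma(S)$ and $\sigma_e(S)$, and $[S^*,S]=S^*S-SS^*$. Open and closed discs are $B(\lambda,r)$ and $\bar B(\lambda,r)$, and $\D=B(0,1)$. ``Almost everywhere'' refers to area measure $dA$. For $F_1,\dots,F_N\in\cH$ and $x\in\C^N$ we put $x\cdot F=\sum x_iF_i$.

The operator $S$ is $N$-cyclic if $N$ is the least number of vectors $F_i$ for which the sums $\sum r_i(S)F_i$, with polynomials $r_i$, are dense in $\cH$. It is rationally $N$-cyclic if the same holds with rational functions $r_i$ having poles off $\sigma(S)$. In either case $bpe(S)$ is the set of $\lambda\in\sigma(S)$ at which
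\[
\sum_{i=1}^N r_i(S)F_i\longmapsto (r_1(\lambda),\dots,r_N(\lambda)) \tag{1-1}
\]
is well defined and bounded. The set $abpe(S)$ of analytic bounded point evaluations consists of the points having a neighborhood on which (1-1) is uniformly bounded. We set $U_S=\C$ in the $N$-cyclic case and $U_S=\Int\sigma(S)$ in the rationally $N$-cyclic case.

\citet{thomson} proved that $abpe(S)=bpe(S)\ne\emptyset$ for pure cyclic $S$. \citet[p.~65]{conway} asked whether $abpe(S)=\Int bpe(S)$ for rationally cyclic $S$, and \citet{ce} showed that this is so. A full structure theory for $N=1$ is in \citet{cy}. For general $N$, the strongest result we know is that of \citet{y18}.

\begin{YTheorem}
If $S$ is pure and $N$-cyclic or rationally $N$-cyclic, then $abpe(S)=bpe(S)\cap U_S$, and $S-\lambda$ is Fredholm at each point of this set.
\end{YTheorem}

This theorem needs a global system of exactly $\dim\ker(S-\lambda)^*$ generators. It gives no size for the disc of analyticity. Nor does it say when bounded point evaluations exist, and for $N>1$ there may be none \citep{y18}. We deal with all three points.

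\begin{Definition}
Let $U\subset\C$ be open and $F_1,\dots,F_N\in\cH$, where $N\ge0$. A pair $(h,f)$, with $h\in\cH$ and $f:U\to\C^N$ analytic, is \emph{admissible} if
\[
h-f(\lambda)\cdot F\in\Ran(S-\lambda)\quad\text{for all }\lambda\in U. \tag{1-2}
\]
The $F_i$ \emph{generate $S$ over $U$} if the vectors $h$ that occur in admissible pairs are dense in $\cH$. The \emph{local multiplicity} $m_S(\lambda)$ is the least number of vectors that generate $S$ over some neighborhood of $\lambda$. It is $\infty$ if no finite number does.
\end{Definition}

Cyclic or rationally cyclic vectors generate $S$ over $U_S$, since the pair $(\sum r_i(S)F_i,(r_i))$ is admissible. Our first theorem concerns an arbitrary subnormal operator.

\begin{Theorem}\label{T1}
Suppose $\lambda_0$ is not an eigenvalue of $S$. Let $W=\ker(S-\lambda_0)^*$, with orthogonal projection $P_W$.

(1) $\dim W\le m_S(\lambda_0)$, and $\lambda_0\notin\sigma_e(S)$ if and only if $\dim W=m_S(\lambda_0)<\infty$.

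(2) Suppose $1\le N=\dim W<\infty$ and some $N$ vectors generate $S$ over $B(\lambda_0,R)$, where $0<R\le\infty$. Put $L=\|S-\lambda_0\|$ and
\[
\kappa=\det\big(L^{-2}P_W[S^*,S]|_W\big)\in(0,1],\qquad \delta=\tfrac1{80}\min(R,L)\,\kappa^{\alpha}, \tag{1-3}
\]
where $\alpha$ is an absolute constant, independent in particular of $N$. Then $S-\lambda$ is bounded below and has index $-N$ for all $\lambda\in B(\lambda_0,\delta)$. Moreover, there is $c_0$ such that $|f(\lambda)|\le c_0\|h\|$ on this disc for all admissible $(h,f)$.
\end{Theorem}

To decide when bounded point evaluations exist we use the principal function. We recall the following facts, for which see \citet{mp}. A hyponormal operator $T$ with trace class self-commutator has a principal function $g_T\ge0$, integrable and zero off $\sigma(T)$, such that
\[
\tr[p(T,T^*),q(T,T^*)]=\frac1\pi\int(\bar\partial p\,\partial q-\partial p\,\bar\partial q)\,g_T\,dA \tag{1-4}
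\]
for polynomials $p,q$ in $z$ and $\bar z$. Off $\sigma_e(T)$ we have $g_T(\lambda)=-\operatorname{ind}(T-\lambda)$ almost everywhere. If $T$ has $N$ rationally cyclic vectors, then $\pi\tr[T^*,T]\le N\Area(\sigma(T))$ \citep{bs} and $g_T\le N$ \citep{berger}. For subnormal operators, \citet{cp81} proved that $g_S$ is integer valued.

\begin{Theorem}\label{T2}
Suppose $[S^*,S]$ is trace class. Then for almost every $\lambda$ we have $g_S(\lambda)\le m_S(\lambda)$, with equality if and only if $\lambda\notin\sigma_e(S)$.
\end{Theorem}

\begin{Corollary}\label{C1}
Let $S$ be pure and $N$-cyclic or rationally $N$-cyclic.

(1) If $\lambda_0\in bpe(S)\cap U_S$, then $B(\lambda_0,\delta)\subset abpe(S)\setminus\sigma_e(S)$, where $\delta$ is given by (1-3) with $R=\operatorname{dist}(\lambda_0,\C\setminus U_S)$.

(2) Up to a set of zero area, $abpe(S)=\{\lambda\in U_S: g_S(\lambda)=N\}$. In particular, $abpe(S)\ne\emptyset$ if and only if $g_S=N$ on a subset of $U_S$ of positive area.

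(3) $\pi\tr[S^*,S]\le N\Area(\sigma(S))-\Area\big((\sigma(S)\cap U_S)\setminus abpe(S)\big)$.
\end{Corollary}

Part (1) contains Yang's Theorem. For cyclic $S$, part (2) gives Thomson's existence theorem and the formula $\pi\tr[S^*,S]=\Area(\sigma(S)\setminus\sigma_e(S))$ of \citet{feldman}. It also explains the $2$-cyclic example without analytic bounded point evaluations in \citet{y18}: that operator is rationally cyclic, so $g_S\le1<2$.

Four examples show the limits of these results. The exponent $\alpha$ must be at least $2$; we have not determined its best value. The determinant in (1-3) cannot be replaced by the least eigenvalue. The local multiplicity in Theorem \ref{T1}(1) cannot be replaced by the principal function. Finally, there is a pure cyclic \emph{hyponormal} operator $T$ with $abpe(T)\ne\Int bpe(T)$. \citet{moz} gave such an example in the larger class of operators with Bishop's property $(\beta)$.

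The use of Tolsa's theorem in this subject goes back to \citet{brennan} and \citet{ars}. Theorem \ref{T3} below is a local version, at a single scale, of Theorem 2 of \citet{y18}, and Theorem \ref{T1}(1) is in essence a localization of Yang's argument. The main new steps are the choice of a scale by means of a determinant, and a formula for $g_S$ in terms of Cauchy transforms (Theorem \ref{T4}). The proofs and the examples are in Section 2.

\section{The Proofs}

Let $\nu$ be a finite, compactly supported measure whose values are vectors or matrices. Put
\[
\cC_\epsilon\nu(\lambda)=\int_{|z-\lambda|>\epsilon}\frac{d\nu(z)}{z-\lambda},\qquad \cC_*\nu(\lambda)=\sup_{\epsilon>0}|\cC_\epsilon\nu(\lambda)|,
\]
and write $\cC\nu(\lambda)$ for the untruncated integral when it converges absolutely. Here $|\cdot|$ is the Euclidean norm, also on matrices. It defines the variation $|\nu|$ and the total variation $\|\nu\|$. For a matrix or an operator, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For finite tuples $k=(k_j)$ and $G=(G_i)$ in $\cK$, define the matrix measure
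\[
\nu_{k,G}(\Delta)=\big[(E(\Delta)k_j,G_i)\big]_{i,j}. \tag{2-1}
\]
It satisfies $\|\nu_{k,G}\|\le\sum_{i,j}\|k_j\|\|G_i\|$.

\begin{Theorem}\label{T3}
There is an absolute constant $0<\epsilon_0\le1/48$ with the following property. Let $F_1,\dots,F_N$ generate $S$ over $U\supset\bar B(\lambda_0,t)$, where $t>0$. Suppose there are $s>t$, $k_1,\dots,k_N\in\cH$ and $G_1,\dots,G_N\in\cH^\perp$ such that $\nu=\nu_{k,G}$ satisfies

(a) $|\nu|(\bar B(\lambda_0,s))\le\epsilon_0t$;

(b) $\displaystyle\Big\|I-\int_{|z-\lambda_0|>s}\frac{d\nu(z)}{z-\lambda}\Big\|\le\frac12$ for all $\lambda\in\bar B(\lambda_0,t)$.

\noindent Then there is $c_0$ such that $|f(\lambda)|\le c_0\|h\|$ for all admissible $(h,f)$ and all $\lambda\in B(\lambda_0,t/2)$. For these $\lambda$, the operator $S-\lambda$ is bounded below and has index $-N$. (If $N=0$, then (a) and (b) are void.)
\end{Theorem}

If $E(\{\lambda\})=0$, let $\cK_\lambda=\Ran|M-\lambda|^{1/2}$. For $h,G\in\cK_\lambda$ the integral $\cC\nu_{h,G}(\lambda)$ converges absolutely. Let $r_S(\lambda)$ be the rank of the sesquilinear form
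\[
(h,G)\longmapsto\cC\nu_{h,G}(\lambda),\qquad h\in\cH\cap\cK_\lambda,\quad G\in\cH^\perp\cap\cK_\lambda. \tag{2-2}
\]

\begin{Theorem}\label{T4}
If $[S^*,S]$ is trace class, then $g_S=r_S$ almost everywhere.
\end{Theorem}

This identifies the integer in the theorem of \citet{cp81}, which we do not use in the proof. We first deduce the results of Section 1 from Theorems \ref{T3} and \ref{T4}.

\begin{proof}[Proof of Theorem \ref{T1}(2)]
We may assume $\lambda_0=0$ and $\|S\|=\|M\|=1$. Let $\rho(\Delta)=P_WE(\Delta)|_W$. This is a positive matrix measure on $\bar\D$ of total mass $I$. Since $S^*=0$ on $W$,
\[
D:=P_W[S^*,S]|_W=P_WS^*S|_W=\int|z|^2d\rho .
\]
As $S$ is injective, $0<\kappa=\det D\le1$. For $t>0$ put
\[
a_t(z)=\frac{(1+t)|z|}{|z|+t},\qquad D_t=\int a_t\,d\rho,\qquad \rho_t=D_t^{-1/2}\rho\,D_t^{-1/2}.
\]
On $\bar\D$ we have $|z|^2\le a_t\le1$, so $D\le D_t\le I$. Also $\int a_t\,d\rho_t=I$. Differentiation gives
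\[
\tau(t):=-t\frac{d}{dt}\log\det D_t=\int\frac{t|z|(1-|z|)}{(|z|+t)^2}\,d\tr\rho_t\ge0 .
\]
Since $\kappa\le\det D_t\le1$, it follows that
\[
\int_0^\infty\tau(t)\,\frac{dt}t\le\log\frac1\kappa. \tag{2-3}
\]
Let $\alpha=242/\epsilon_0$ and $t_0=\min(R,1)/20$. By (2-3) there is $t\in[t_0\kappa^\alpha/2,\,t_0]$ with $\tau(t)\le1/\alpha$. Fix this $t$. For $|z|\le10t\le1/2$, the integrand in $\tau(t)$ is at least $|z|/(242t)$. Hence
\[
\int_{|z|\le10t}|z|\,d\tr\rho_t\le\epsilon_0t. \tag{2-4}
\]

Take an orthonormal basis $(e_j)$ of $W$, and set $k_j=D_t^{-1/2}e_j$ and $G_j=M^*k_j$. Then $G_j\perp\cH$, because $(M^*k_j,h)=(k_j,Sh)=0$ for $h\in\cH$. In this basis $\nu_{k,G}=z\rho_t$. The Euclidean norm of a positive matrix is at most its trace, so (2-4) gives condition (a) of Theorem \ref{T3} with $s=10t$.

For (b), let $|\lambda|\le t$ and write
\[
\int_{|z|>10t}\frac{z\,d\rho_t}{z-\lambda}-I=\int_{|z|>10t}\Big(\frac z{z-\lambda}-a_t\Big)d\rho_t-\int_{|z|\le10t}a_t\,d\rho_t .
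\]
Since $a_t\le2|z|/t$, the last integral has norm at most $2\epsilon_0\le1/24$. For $|z|>10t$ we have $|z/(z-\lambda)-1|\le1/9$ and $10/11\le a_t\le1$, so
\[
\Big|\frac z{z-\lambda}-a_t\Big|\le\frac19+\frac1{11}\le\frac29\,a_t .
\]
By the Cauchy--Schwarz inequality and $\int a_t\,d\rho_t=I$, the first integral on the right has norm at most $2/9$. Thus (b) holds. Theorem \ref{T3} applies, and $t/2\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
If $N$ vectors generate $S$ near $\lambda_0$, then by (1-2) they span a dense subspace together with $\Ran(S-\lambda_0)$. So $\dim W\le m_S(\lambda_0)$. If equality holds with a finite value $N$, then $\lambda_0\notin\sigma_e(S)$, by part (2) when $N\ge1$ and by Theorem \ref{T3} when $N=0$.

Conversely, let $S-\lambda_0$ be Fredholm and let $F_1,\dots,F_N$ be a basis of $W$. The operator $(x,u)\mapsto x\cdot F+(S-\lambda)u$ from $\C^N\oplus\cH$ to $\cH$ is onto for $\lambda=\lambda_0$. So near $\lambda_0$ it has a right inverse that is analytic in $\lambda$. Every $h\in\cH$ therefore occurs in an admissible pair, and $m_S(\lambda_0)\le N$.
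\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The operator $S$ has only countably many eigenvalues. So Theorem \ref{T1}(1) gives $g_S=-\operatorname{ind}(S-\lambda)=m_S$ almost everywhere off $\sigma_e(S)$. By Theorem \ref{T4}, it remains to show that $r_S(\lambda_0)\ge N=m_S(\lambda_0)$, with $N$ finite, implies $\lambda_0\notin\sigma_e(S)$.

Take $\lambda_0=0$. By (2-2) there are $N$-tuples $k$ in $\cH$ and $G$ in $\cH^\perp$ such that $\nu=\nu_{k,G}$ satisfies $\int d|\nu|/|z|<\infty$ and $\cC\nu(0)=I$. As $t\to0$ we have $|\nu|(\bar B(0,2t))=o(t)$ and
\[
\sup_{|\lambda|\le t}\Big\|I-\int_{|z|>2t}\frac{d\nu}{z-\lambda}\Big\|\le\int\min\Big(1,\frac{2t}{|z|}\Big)\frac{d|\nu|}{|z|}\longrightarrow0 .
\]
So Theorem \ref{T3} applies with $s=2t$ and $t$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
A pure operator has no eigenvalues. For $\lambda\in U_S$, the vectors $F_i$ span the quotient of $\cH$ by the closure of $\Ran(S-\lambda)$. The map (1-1) is well defined and bounded exactly when they form a basis of this quotient, that is, when $\dim\ker(S-\lambda)^*=N$. So (1) follows from Theorem \ref{T1}(2).

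On $abpe(S)$ the index is $-N$, so $g_S=N$ almost everywhere there. Conversely, $m_S\le N$ on $U_S$. By Theorem \ref{T2}, almost every $\lambda\in U_S$ with $g_S(\lambda)=N$ has $m_S(\lambda)=N$ and lies off $\sigma_e(S)$. By Theorem \ref{T1}(1) such a point is in $bpe(S)$, hence in $abpe(S)$. This proves (2).

Since $g_S$ is integer valued and at most $N$, part (2) gives $g_S\le N-1$ almost everywhere on $U_S\setminus abpe(S)$. Now (3) follows from $\pi\tr[S^*,S]=\int_{\sigma(S)}g_S\,dA$.
\end{proof}

For Theorem \ref{T3} we need one lemma. The Gaussian passage from scalar to vector measures appears in \citet[Lemma 2.4]{gjwz}; we include it for completeness.

\begin{Lemma}\label{L1}
There is an absolute constant $A_0\ge1$ such that every continuum $J\subset\C$ of diameter $\ell>0$ carries a probability measure $\eta$ without atoms satisfying
\[
\eta(\{\cC_*\nu>a\})\le\frac{A_0\|\nu\|}{a\ell}
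\]
for all $a>0$, all $n$, and all finite, compactly supported $\C^n$-valued measures $\nu$.
\end{Lemma}

\begin{proof}
The analytic capacity of $J$ is at least $\ell/4$. By the theorem of \citet{tol03}, there is a positive measure $\eta_0$ on $J$, of mass at least $c\ell$, such that $\eta_0(B(z,r))\le r$ for all discs and the truncated Cauchy operators have norm at most $1$ on $L^2(\eta_0)$. Any such measure satisfies $\eta_0(\{\cC_*\nu>a\})\le c'\|\nu\|/a$ for all complex measures $\nu$. Here $c,c'>0$ are absolute; see \citet[Theorems 2.21, 4.14 and 6.1]{tol14}. Normalizing $\eta_0$ gives the case $n=1$.

For general $n$, let $\xi$ be a standard complex Gaussian vector in $\C^n$ and let $\nu_\xi=\langle\nu,\xi\rangle$. Then $\mathbb E\|\nu_\xi\|\le\|\nu\|$. If $\cC_*\nu(\lambda)>a$, then $\cC_*\nu_\xi(\lambda)>a$ with probability at least $1/e$. By Fubini's theorem, $\eta(\{\cC_*\nu>a\})\le e\,\mathbb E\,\eta(\{\cC_*\nu_\xi>a\})$, and the scalar case applies.
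\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\epsilon_0=1/(48A_0)$ and assume $\lambda_0=0$. Let $(h,f)$ be admissible, and let $\lambda\in U$ satisfy $E(\{\lambda\})=0$. Write $h-f(\lambda)\cdot F=(S-\lambda)u$ with $u\in\cH$. Since $u\perp G_i$,
\[
\cC_\epsilon\nu_{h,G}(\lambda)-\cC_\epsilon\nu_{F,G}(\lambda)f(\lambda)=\nu_{u,G}(\{|z-\lambda|>\epsilon\})\longrightarrow0\quad(\epsilon\to0). \tag{2-5}
\]

\emph{Step 1: the bound for $f$.} We may assume $N\ge1$. Choose admissible pairs $(k_j',f^j)$ with $k_j'$ so close to $k_j$ that $\|\nu_{k',G}-\nu\|\le\epsilon_0t$. Let $f_0$ be the $N\times N$ matrix function with columns $f^j$. By (a), the measure
\[
\nu'=\nu_{k',G}-\chi_{\{|z|>s\}}\nu
\]
has total variation at most $2\epsilon_0t$.

Let $(h,f)$ be admissible, $|\lambda_1|<t/2$ and $b=|f(\lambda_1)|>0$. Consider the component of $\{\lambda\in B(0,t):|f(\lambda)|>b/2\}$ that contains $\lambda_1$. By the maximum principle, its closure $J$ meets the circle $|\lambda|=t$. So $J$ is a continuum in $\bar B(0,t)$, of diameter at least $t/2$, on which $|f|\ge b/2$.

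Take $\eta$ from Lemma \ref{L1}, and put $a=6A_0\|h\|\sum\|G_i\|/t$. Each of the sets $\{\cC_*\nu'>1/4\}$ and $\{\cC_*\nu_{h,G}>a\}$ has $\eta$-measure at most $1/3$. The atoms of $E$ are countable in number. Hence some $\lambda\in J$ lies in neither set and has $E(\{\lambda\})=0$.

By (b), $\|I-\cC_\epsilon\nu_{k',G}(\lambda)\|\le3/4$ for $\epsilon<s-t$. Put $\Gamma_\epsilon=\cC_\epsilon\nu_{F,G}(\lambda)$. Applying (2-5) to each $(k_j',f^j)$ gives $\|I-\Gamma_\epsilon f_0(\lambda)\|\le4/5$ for small $\epsilon$. So $\Gamma_\epsilon$ is invertible and $\|\Gamma_\epsilon^{-1}\|\le5\|f_0(\lambda)\|$. Applying (2-5) to $(h,f)$ now gives
\[
b/2\le|f(\lambda)|\le5a\max_{\bar B(0,t)}\|f_0\| .
\]
Thus $b\le c_0\|h\|$, with $c_0$ independent of $(h,f)$ and $\lambda_1$.

\emph{Step 2: a local representation.} Let $(h,f)$ be admissible and let $B\subset U$ be a closed disc. We claim that
\[
v:=E(B)h-\sum_i(\chi_Bf_i)(M)F_i=0. \tag{2-6}
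\]
For $\lambda\in B$, the functions $(f_i(z)-f_i(\lambda))/(z-\lambda)$ are bounded on $B$. Together with (1-2), this shows that $v\in\Ran(M-\lambda)$. So the measure $\omega=\|E(\cdot)v\|^2$, which is carried by $B$, satisfies $\omega(B(\lambda,r))=o(r^2)$ at every $\lambda\in B$. The Vitali covering lemma gives $\omega=0$.

\emph{Step 3: the Fredholm property.} Let $B=\bar B(\lambda_1,r)\subset B(0,t/2)$. If $(h,f)$ is admissible, so is $((S-\lambda_1)h,(\lambda-\lambda_1)f)$. Step 1 and the maximum principle give $\max_B|f|\le c_0r^{-1}\|(S-\lambda_1)h\|$. By (2-6),
\[
\|h\|\le\|E(B)h\|+\|E(\C\setminus B)h\|\le r^{-1}\Big(c_0\sum\|F_i\|+1\Big)\|(S-\lambda_1)h\| .
\]
These $h$ are dense, so $S-\lambda_1$ is bounded below.

By Step 1, $h\mapsto f(\lambda_1)$ extends to a bounded linear map from $\cH$ to $\C^N$. It sends the $F_i$ to the standard basis and vanishes on $\Ran(S-\lambda_1)$. So this range has codimension at least $N$. By (1-2), the codimension is at most $N$.
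\end{proof}

We turn to Theorem \ref{T4}. The idea of reading a trace as the index of a pair of projections is familiar from the quantum Hall effect; see \citet{ass}. Put
\[
X=PM-MP=PM(I-P).
\]
Then $XX^*=[S^*,S]\oplus0$, so $X$ is Hilbert--Schmidt. Also $PX=X$ and $XP=0$. We use the inequality of \citet{kit}: for a Lipschitz function $f$ and a bounded operator $T$ on $\cK$,
\[
\|[f(M),T]\|_2\le\operatorname{Lip}(f)\,\|[M,T]\|_2, \tag{2-7}
\]
where the Lipschitz constant is taken on $\sigma(M)$.

\begin{Lemma}\label{L2}
For $f\in C^\infty(\C)$, the operator $Xf(M)P$ is trace class, and
\[
\tr(Xf(M)P)=\frac1\pi\int\bar\partial f\,g_S\,dA .
\]
\end{Lemma}

\begin{proof}
We have $Xf(M)P=X[f(M),P]=[Pf(M)P,MP]$. If $f=\bar z^az^b$, then $Pf(M)|_{\cH}=S^{*a}S^b$, and the formula is (1-4) with $q=z$. By (2-7), both sides are continuous for the $C^1$ norm on a closed disc containing $\sigma(S)$. Polynomials in $z$ and $\bar z$ are dense in that norm.
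\end{proof}

\begin{Lemma}\label{L3}
For almost every $\lambda$, with $B_r=\bar B(\lambda,r)$ and $r\to0$,
\[
\|E(B_r)X\|_2+\|XE(B_r)\|_2=O(r),\qquad\|E(B_r)XE(B_r)\|_2=o(r).
\]
\end{Lemma}

\begin{proof}
Let $\mu$ be a scalar spectral measure of $M$. In the spectral representation of $M$, the operator $X$ has a square integrable kernel. So there is a finite measure $\omega\ll\mu\times\mu$ with $\omega(\Delta\times\Delta')=\|E(\Delta)XE(\Delta')\|_2^2$. The two marginals of $\omega$ have finite derivatives with respect to area almost everywhere. This is the first estimate.

Since $E(\{a\})XE(\{a\})=0$ for every $a$, the diagonal has $\omega$-measure zero. Let $\omega_n$ be the first marginal of the restriction of $\omega$ to $\{|z-w|<1/n\}$. Then $\|\omega_n\|\to0$. Let $d_n$ be the derivative of $\omega_n$ with respect to area. For $r<1/(2n)$ we have $\omega(B_r\times B_r)\le\omega_n(B_r)$. Hence
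\[
\limsup_{r\to0}\frac{\omega(B_r\times B_r)}{\pi r^2}\le\inf_nd_n(\lambda)
\]
almost everywhere. The right side vanishes almost everywhere, because $\int d_n\,dA\le\|\omega_n\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix a Lebesgue point $\lambda$ of $g_S$ at which Lemma \ref{L3} holds and $E(\{\lambda\})=0$. We may assume $\lambda=0$. Below, $c$ denotes constants independent of $j$, $k$ and $n$. For $j,k\in\mathbb Z$ put
\[
E_j=E(\{2^{-j-1}<|z|\le2^{-j}\}),\qquad x_{jk}=\|E_jXE_k\|_2,\qquad y_{jk}=2^{(j+k)/2}x_{jk}.
\]
Then $\sum E_j=I$, and $E_j=0$ for large negative $j$. Lemma \ref{L3} gives $x_{jk}\le c\,2^{-\max(j,k)}$ and
\[
y_{jk}\le c\,2^{-|j-k|/2},\qquad\lim_{j\to\infty}y_{j,j+l}=0\quad\text{for each }l. \tag{2-8}
\]

The block $T=E_jPE_k$ satisfies $TM-MT=E_jXE_k$. If $j\le k-2$, then $\|M^{-1}E_j\|\le2^{j+1}$ and $\|ME_k\|\le2^{-j-2}$. Iterating $T=M^{-1}E_j(TM-E_jXE_k)$ gives $\|T\|_2\le2^{j+2}x_{jk}$. The case $k\le j-2$ is symmetric. Thus
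\[
\|E_jPE_k\|_2\le2^{\min(j,k)+2}x_{jk}\qquad(|j-k|\ge2). \tag{2-9}
\]
In particular, $\|E_jPE_k\|\le c\,2^{-|j-k|}$ for all $j,k$.

\emph{Step 1: $r_S(0)$ is the trace of an idempotent.} Write $M=V\Lambda^2$, where $\Lambda=|M|^{1/2}$ and $V$ is a unitary function of $M$. The operator $\Lambda$ is injective with dense range. Define
\[
Y=\Lambda^{-1}X\Lambda^{-1},\qquad P_+=\Lambda^{-1}P\Lambda
\]
by their block matrices with respect to the $E_j$. We have $\|E_jYE_k\|_2\le2y_{jk}$ and $\|E_jP_+E_k\|\le c\,2^{-|j-k|/2}$. Summing over the diagonals $k-j=l$ and using (2-8), we see that $P_+$ is bounded and $Y$ is compact.

Let $P_-=P_+^*$. Then $X=\Lambda Y\Lambda$, $P\Lambda=\Lambda P_+$ and $\Lambda P=P_-\Lambda$. Cancelling $\Lambda$ in the identities $P^2=P$, $PX=X$ and $X=PM-MP$ gives
\[
P_\pm^2=P_\pm,\qquad P_+Y=Y,\qquad Y=P_+V-VP_- .
\]
Put
\[
Q=YV^*P_+=V(I-P_-)V^*P_+ .
\]
The first expression shows that $Q$ is compact and $P_+Q=Q$. The second then gives $Q^2=Q$. So $Q$ is an idempotent of finite rank.

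The vectors of $\cH\cap\Ran\Lambda$ are those of the form $h=\Lambda P_+u$. The vectors of $\cH^\perp\cap\Ran\Lambda$ are those of the form $G=\Lambda(I-P_+)v$. For such $h$ and $G$,
\[
\cC\nu_{h,G}(0)=(V^*P_+u,(I-P_+)v)=(V^*Qu,v).
\]
Therefore $r_S(0)=\operatorname{rank}Q=\tr Q$.

\emph{Step 2: $\tr Q=g_S(0)$.} Take a smooth $\varphi$ with $0\le\varphi\le1$, equal to $0$ for $|z|\le1/2$ and to $1$ for $|z|\ge1$. Put $f_n(z)=\varphi(2^nz)/z$ and $\Phi_n=\varphi(2^nM)$. The function $\bar\partial f_n$ is supported in $\bar B(0,2^{-n})$, is bounded by $c\,4^n$, and has integral $\pi$. By Lemma \ref{L2},
\[
\tr(Xf_n(M)P)\longrightarrow g_S(0). \tag{2-10}
\]
On the other hand,
\[
Xf_n(M)P\Lambda=\Lambda YV^*\Phi_nP_+=\Lambda(Q\Phi_n+Z_n),\qquad Z_n=YV^*[\Phi_n,P_+].
\]
Since $\Lambda$ is invertible on each $E_j\cK$, the diagonal blocks of $Xf_n(M)P$ are similar to those of $Q\Phi_n+Z_n$. Hence
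\[
\tr(Xf_n(M)P)=\tr(Q\Phi_n)+\sum_j\tr(E_jZ_nE_j). \tag{2-11}
\]
As $\Phi_n\to I$ strongly, $\tr(Q\Phi_n)\to\tr Q$.

The block $E_k[\Phi_n,P]E_j$ vanishes unless $\min(j,k)\le n\le\max(j,k)$. In that case its Hilbert--Schmidt norm is at most $c\,2^{\min(j,k)}x_{kj}$. This follows from (2-9) if $|j-k|\ge2$, and from (2-7) with $T=E_kPE_j$ if $|j-k|\le1$. Consequently
\[
\|E_k[\Phi_n,P_+]E_j\|_2\le c\,2^{(k-j)/2}2^{\min(j,k)}x_{kj}\le c\,y_{kj},
\]
and
\[
\sum_j|\tr(E_jZ_nE_j)|\le c\sum_{\min(j,k)\le n\le\max(j,k)}y_{jk}y_{kj}.
\]
The last sum has at most $2(l+1)$ terms with $|j-k|=l$. By (2-8), these terms are at most $c\,2^{-l}$, and for fixed $l$ they tend to $0$ as $n\to\infty$. So the sum tends to $0$ by dominated convergence. Now (2-10) and (2-11) give $g_S(0)=\tr Q=r_S(0)$.
\end{proof}

\begin{Example}
The exponent in (1-3) satisfies $\alpha\ge2$.
\end{Example}

\begin{proof}
Let $\psi$ map $\D$ conformally onto $\D\setminus[d,1)$, where $0<d<1$ and $\psi(0)=0$. For $r<1$, let $S$ be multiplication by $\psi(rz)$ on $H^2$. It is pure, it is cyclic by Runge's theorem, and $d\notin abpe(S)$. At $\lambda_0=0$ the space $W$ consists of the constants, so $\kappa\ge\|\psi(rz)\|_{H^2}^2$. As $r\to1$, this norm squared tends to $\|\psi\|_{H^2}^2$, and $L\to1$. Now $\|\psi\|_{H^2}^2$ is at least the harmonic measure of the unit circle in the slit disc, seen from $0$, which is $\frac4\pi\arctan\sqrt d\ge\sqrt d$. So Corollary \ref{C1}(1) gives $d\ge d^{\alpha/2}/80$. Let $d\to0$.
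\end{proof}

\begin{Example}
For each $N\ge2$ there is a pure $N$-cyclic subnormal $S$ with $\|S\|=1$ such that $W=\ker S^*$ has dimension $N$ and $P_W[S^*,S]|_W\ge\frac1{36}I$, but $2^{-N}\in\sigma_e(S)$. So the least eigenvalue cannot replace $\kappa$ in (1-3).
\end{Example}

\begin{proof}
Let $\Delta_1=\{|z|>1/2\}$, and let $\Delta_j=B(2^{1-j},2^{-j})$ for $2\le j\le N$. Put $K_j=\bar\D\setminus\Delta_j$. Let $\mu_j$ be the sum of the normalized arc length measures of the circles that bound $K_j$. Let $S_j$ be multiplication by $z$ on the closure in $L^2(\mu_j)$ of the rational functions with poles off $K_j$. Put $S=\bigoplus S_j$. Then $2^{-N}\in\partial K_N\subset\sigma_e(S)$, and $W$ is spanned by the reproducing kernels at $0$ of the $N$ summands.

Let $k$ be the kernel of the $j$th summand. If $j=1$, then $\|Sk\|=\|k\|/2$. If $j\ge2$, split each $f$ as $f_++f_-$, with $f_+\in H^2$ and $f_-$ analytic off $\bar\Delta_j$ and zero at $\infty$. The two parts are orthogonal on each circle. So $|f_+(0)|\le\|f\|$ and $|f_-(0)|\le\|f\|/\sqrt3$, which gives $\|k\|\le2$. Also
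\[
1=(k,1)=k_+(0)+k_+(2^{1-j}),
\]
so $1\le3\|k_+\|_{H^2}\le3\|Sk\|$. Hence $\|Sk\|^2\ge\|k\|^2/36$.

It remains to find $N$ cyclic vectors. For $j\ge2$ let $a_j=5\cdot2^{-j-1}$, a point of $\Delta_{j-1}\cap\Delta_j$, and let $\varphi_j=\exp(1/(z-a_j))$. Write $e_j$ for the constant $1$ in the $j$th summand. Put $F_{j-1}=e_{j-1}+\varphi_je_j$ for $2\le j\le N$, and $F_N=e_N$.

Suppose $(G_j)$ is orthogonal to every $p(S)F_i$. Let $\beta_j=\bar G_j\mu_j$. Let $u_j$ and $v_j$ be the restrictions of $\cC\beta_j$ to $\Delta_j$ and to $\{|\lambda|>1\}$. Then $v_N=0$, and for $|\lambda|>1$,
\[
v_{j-1}=-\cC(\varphi_j\beta_j)=-\varphi_jv_j-\Theta_j,\qquad\Theta_j(\lambda)=\int\frac{\varphi_j(z)-\varphi_j(\lambda)}{z-\lambda}\,d\beta_j(z).
\]
The function $\Theta_j$ is analytic off $a_j$. By downward induction, $v_{j-1}$ continues analytically to $\C\setminus\{a_j,\dots,a_N\}$. Near $a_j$ we have
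\[
v_{j-1}=\varphi_j(u_j-v_j)-\cC(\varphi_j\beta_j).
\]

Clearly $u_1=v_1$. If $u_{j-1}=v_{j-1}$, then $v_{j-1}$ has a removable singularity at $a_j$. The singularity of $\varphi_j$ is essential, so $u_j=v_j$. Thus $u_j=v_j$ for all $j$. Now $v_N=0$ gives $u_N=0$, hence $G_N=0$, hence $v_{N-1}=0$. Continuing downward, every $G_j$ is zero.
\end{proof}

\begin{Example}
There is a pure $2$-cyclic subnormal $S$ with $\dim\ker(S-\lambda)^*=1$ for every $\lambda\in\D$ and $g_S=1$ almost everywhere on $\D$, but $0\in\sigma_e(S)$. The construction is close to one in \citet[Section 2]{y19}.
\end{Example}

\begin{proof}
Let $a_n=2^{-n}$ for $n\ge1$. Restrict the normal operator $M_z\oplus\operatorname{diag}(a_n)$ on $L^2(\partial\D)\oplus\ell^2$ to the closed invariant subspace
\[
\cH=\Big\{\Big(f+\sum_n\frac{4^{-n}c_n}{z-a_n},\ c\Big):f\in H^2,\ c\in\ell^2\Big\}.
\]
The restriction $S$ is pure, because $\cH$ contains no nonzero vector $(0,c)$ and the shift on $H^2$ is pure. It is similar to the operator
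\[
T(f,c)=\Big(zf+\sum_n4^{-n}c_n,\ (a_nc_n)_n\Big)\quad\text{on }H^2\oplus\ell^2 .
\]
The vectors $(1,0)$ and $(0,(a_n))$ generate $T$. Since $T$ is a compact perturbation of the direct sum of the shift and $0$, we have $\sigma_e(S)=\partial\D\cup\{0\}$, and the index is $-1$ on $\D\setminus\{0\}$.

For $\lambda\in\D$, the functionals that vanish on $\Ran(T-\lambda)$ are $(f,c)\mapsto bf(\lambda)+\sum y_nc_n$, where $y\in\ell^2$ and $4^{-n}b=(\lambda-a_n)y_n$ for all $n$. These form a space of dimension one, also when $\lambda=0$ or $\lambda=a_n$. By Theorem \ref{T1}(1), $m_S(0)=2$, so $S$ is $2$-cyclic.
\end{proof}

\begin{Example}
There is a pure cyclic hyponormal operator $T$ with $0\in\Int bpe(T)$ and $0\notin abpe(T)$.
\end{Example}

\begin{proof}
Let $I_j=(2^{-j},2^{-j}+4^{-j-1})$ for $j\ge1$, and let
\[
K=\Big([-1,1]\setminus\bigcup_jI_j\Big)\times[-1,1]\subset\C .
\]
We use two known facts; see \citet{cp74} and \citet{mp}. First, there is an irreducible operator $T_0$ with $[T_0^*,T_0]=\xi\otimes\xi$, $g_{T_0}=\chi_K$ and $\sigma(T_0)=K$. Second, $\ker(T_0-\lambda)^*\ne0$ if and only if
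\[
\int_{B(\lambda,1)\setminus K}\frac{dA(z)}{|z-\lambda|^2}<\infty. \tag{2-12}
\]

The vector $\xi$ is cyclic for $T_0$. Indeed, let $T_1$ be the restriction of $T_0$ to the invariant subspace that $\xi$ generates, and let $Z$ be the off-diagonal block of $T_0$ for this subspace. Then $[T_1^*,T_1]=\xi\otimes\xi+ZZ^*$. Since $\C\setminus K$ is connected, $\sigma(T_1)\subset K$. The Berger--Shaw inequality gives $\tr[T_1^*,T_1]\le\Area(K)/\pi=\|\xi\|^2$. So $Z=0$, and irreducibility gives $T_1=T_0$.

Condition (2-12) holds on $\Int K$. It also holds at $\lambda=iy$ for $|y|<1$, because $\sum_j\int_{I_j}dx/x<\infty$. All these points therefore belong to $bpe(T_0)$.

Let $\lambda_j$ be the midpoint of $I_j$, and put
\[
\Omega_j=(2^{-j}-4^{-j-1},\,2^{-j}+2\cdot4^{-j-1})\times(-1,1).
\]
The compact set $K\cup\bigcup_{i\ne j}\bar\Omega_i$ has connected complement and omits $\lambda_j$. By Runge's theorem and the Riesz functional calculus, there is a polynomial $p_j$ with
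\[
p_j(\lambda_j)=1,\qquad\|p_j(T_0)\xi\|\le1/j,\qquad|p_j|\le1/j\ \text{ on }\bigcup_{i\ne j}\Omega_i .
\]
Choose $0<\epsilon_j\le1$ with $\epsilon_j\|p_j\|_{L^2(\Omega_j)}\le1/j$.

Form the direct sum of $T_0$ and the operators of multiplication by $z$ on the Bergman spaces of the $\Omega_j$. Let $T$ be its restriction to the invariant subspace generated by $x=(\xi,\epsilon_1,\epsilon_2,\dots)$. Then $T$ is pure, cyclic and hyponormal. The set $bpe(T)$ contains $bpe(T_0)$ and every $\Omega_j$, so it contains the open square $(-1,1)^2$. But $\|p_j(T)x\|\le3/j$, while $p_j(\lambda_j)=1$ and $\lambda_j\to0$. Hence $0\notin abpe(T)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Aleman et~al.(2009)]{ars} A. Aleman, S. Richter and C. Sundberg, Nontangential limits in $P^t(\mu)$-spaces and the index of invariant subspaces, \emph{Ann. of Math.} 169 (2009), 449--490.
\bibitem[Avron et~al.(1994)]{ass} J. Avron, R. Seiler and B. Simon, Charge deficiency, charge transport and comparison of dimensions, \emph{Comm. Math. Phys.} 159 (1994), 399--422.
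\bibitem[Berger(1981)]{berger} C. A. Berger, Intertwined operators and the Pincus principal function, \emph{Integral Equations Operator Theory} 4 (1981), 1--9.
\bibitem[Berger and Shaw(1973)]{bs} C. A. Berger and B. I. Shaw, Selfcommutators of multicyclic hyponormal operators are always trace class, \emph{Bull. Amer. Math. Soc.} 79 (1973), 1193--1199.
\bibitem[Brennan(2006)]{brennan} J. E. Brennan, Thomson's theorem on mean square polynomial approximation, \emph{St. Petersburg Math. J.} 17 (2006), 217--238.
\bibitem[Carey and Pincus(1974)]{cp74} R. W. Carey and J. D. Pincus, Eigenvalues of seminormal operators, examples, \emph{Pacific J. Math.} 52 (1974), 347--357.
\bibitem[Carey and Pincus(1981)]{cp81} R. W. Carey and J. D. Pincus, An integrality theorem for subnormal operators, \emph{Integral Equations Operator Theory} 4 (1981), 10--44.
\bibitem[Conway(1991)]{conway} J. B. Conway, \emph{The Theory of Subnormal Operators}, Amer. Math. Soc., 1991.
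\bibitem[Conway and Elias(1993)]{ce} J. B. Conway and N. Elias, Analytic bounded point evaluations for spaces of rational functions, \emph{J. Funct. Anal.} 117 (1993), 1--24.
\bibitem[Conway and Yang(2019)]{cy} J. B. Conway and L. Yang, Approximation in the mean by rational functions, arXiv:1904.06446.
\bibitem[Feldman(1997)]{feldman} N. S. Feldman, The Berger--Shaw theorem for cyclic subnormal operators, \emph{Indiana Univ. Math. J.} 46 (1997), 741--751.
\bibitem[Guo et~al.(2026)]{gjwz} K. Guo, C. Jiang, P. Wang and Z. Zhu, Invariant subspace problem for trace-class perturbations of subnormal operators, arXiv:2611.28933.
\bibitem[Kittaneh(1985)]{kit} F. Kittaneh, On Lipschitz functions of normal operators, \emph{Proc. Amer. Math. Soc.} 94 (1985), 416--418.
\bibitem[Martin and Putinar(1989)]{mp} M. Martin and M. Putinar, \emph{Lectures on Hyponormal Operators}, Birkh\"auser, 1989.
\bibitem[Mbekhta et~al.(2016)]{moz} M. Mbekhta, N. Ourchane and E. H. Zerouali, The interior of bounded point evaluations for rationally cyclic operators, \emph{Mediterr. J. Math.} 13 (2016), 1981--1996.
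\bibitem[Thomson(1991)]{thomson} J. E. Thomson, Approximation in the mean by polynomials, \emph{Ann. of Math.} 133 (1991), 477--507.
\bibitem[Tolsa(2003)]{tol03} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, \emph{Acta Math.} 190 (2003), 105--149.
\bibitem[Tolsa(2014)]{tol14} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.
\bibitem[Yang(2018)]{y18} L. Yang, Bounded point evaluations for rationally multicyclic subnormal operators, \emph{J. Math. Anal. Appl.} 458 (2018), 1059--1072; arXiv:1710.11265.
\bibitem[Yang(2019)]{y19} L. Yang, Spectral picture for rationally multicyclic subnormal operators, \emph{Banach J. Math. Anal.} 13 (2019), 151--173.
\end{thebibliography}

\end{document}
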